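# A short proof of the law of the iterated logarithm for supercritical branching Markov processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hou, Ren and Song proved laws of the iterated logarithm for linear functionals of a supercritical non-symmetric branching Markov process. We derive all three of their theorems from one proposition about sums over a single generation. Such sums satisfy an $L^1$ maximal inequality, and they can be coupled to independent Gaussian variables with summable error. The proof uses only second moments. It also shows that their fourth-moment assumption, their boundedness assumption on the dual eigenfunction, and two of their conditions on the test function are unnecessary.

## 1. The result

### 1.1 Setting

The setting is that of Hou, Ren and Song [7]. Let $E$ be a locally compact separable metric space and $\mu$ a $\sigma$-finite Borel measure with full support. Particles move independently as a Hunt process $\xi$, possibly killed, with a continuous, strictly positive transition density $p_t(x,y)$. A particle at $y$ branches at rate $\beta(y)$ and is replaced by $k$ particles at $y$ with probability $\mathbf p_k(y)$.

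Let $X_t$ be the point measure of particles at time $t$, let $\mathcal F_t$ be the history up to time $t$ including the genealogy, and let $\mathbb P_y$ be the law started from one particle at $y$. We assume:

* **(H1)** For all $t>0$ and $x$, $\int p_t(y,x)\mu(dy)\le1$. The functions $x\mapsto\int p_t(x,y)^2\mu(dy)$ and $x\mapsto\int p_t(y,x)^2\mu(dy)$ are continuous and integrable for all $t>0$, and square integrable for some $t=t_0$.
* **(H2)** The functions $\beta$ and $\sum_k k^2\mathbf p_k$ are bounded.

Put $\kappa=\beta\sum_k k(k-1)\mathbf p_k$ and $T_tg(y)=\mathbb E_y\langle g,X_t\rangle$. Thus $T_t$ is the Feynman–Kac semigroup of $\xi$ with the bounded potential $\beta(\sum_k k\mathbf p_k-1)$. The following standard facts underlie the statement of the theorem; see [11, Section 1].

The operator $T_t$ has a continuous positive kernel $q_t$. The functions $b_t(x)=\|q_t(x,\cdot)\|_2^2$ and $\hat b_t(x)=\|q_t(\cdot,x)\|_2^2$ are continuous and integrable, and square integrable for $t\ge t_0$. On $L^2(\mu)$ the semigroup is strongly continuous and compact. Its generator $L$ has a simple real eigenvalue $\alpha$, and all other eigenvalues have smaller real part. The corresponding right and left eigenfunctions $\phi,\hat\phi$ are strictly positive, with $\|\phi\|_2=\int\phi\hat\phi\,d\mu=1$. Generalized eigenfunctions are continuous and lie in $L^2\cap L^4$. We write $\pi=\hat\phi\,\mu$, so that $\pi(T_tg)=e^{\alpha t}\pi(g)$, and assume:

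* **(H3)** $\alpha>0$.

Let $\mathcal B$ be the real space $L^2\cap L^4$ with norm $\|g\|=\|g\|_2+\|g\|_4$. Each $g\in\mathcal B$ splits as $g=g_{la}+g_{cr}+g_{sm}$. The *large* part $g_{la}$ and the *critical* part $g_{cr}$ are the spectral projections of $g$ for the eigenvalues with real part $>\alpha/2$ and $=\alpha/2$. The remainder $g_{sm}$ is the *small* part.

The large and critical spaces are finite dimensional, so $T_t$ acts on them for all real $t$. For large $g$, the martingale $\langle T_{-u}g,X_u\rangle$ converges a.s. and in $L^2$ to a limit $H(g)$, linear in $g$ [11, Lemma 3.1]. Put $W=H(\phi)$ and
$$
S_t=e^{-\alpha t/2}T_t,\qquad Z_t(g)=e^{-\alpha t/2}\langle g,X_t\rangle,\qquad Y_t(g)=Z_t(g)-H(S_tg_{la}).
$$
Define
$$
\sigma^2(f)=\pi(f_{sm}^2)+\int_0^\infty\pi\big(\kappa(S_uf_{sm})^2\big)du-\pi(f_{la}^2)+\int_0^\infty\pi\big(\kappa(S_{-u}f_{la})^2\big)du .
$$
If $f_{cr}\ne0$, write $S_tf_{cr}=\sum_\omega e^{i\omega t}P_\omega(t)$, with distinct real $\omega$ and function-valued polynomials $P_\omega$. Let $\tau$ be their largest degree and $F_\omega$ the coefficient of $t^\tau$ in $P_\omega$. Define
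$$
\sigma_{cr}^2(f)=\frac1{2\tau+1}\sum_\omega\pi\big(\kappa|F_\omega|^2\big).
$$

**Theorem.** *Assume (H1)–(H3). Let $f:E\to\mathbb R$ be a Borel function such that*
$$
f\in\mathcal D(L),\qquad f,\,Lf\in L^4,\qquad \lim_{\varepsilon\downarrow0}T_\varepsilon f(y)=f(y)\ \text{ for every }y\in E. \tag{1}
$$
*For every $x\in E$, the following hold $\mathbb P_x$-a.s. on $\{W>0\}$.*

*(i) If $f_{cr}=0$, then*
$$\limsup_{t\to\infty}\frac{Y_t(f)}{\sqrt{2\log t}}=\sqrt{\sigma^2(f)W}.$$

*(ii) If $f_{cr}\neq0$, then*
$$\limsup_{t\to\infty}\frac{Y_t(f)}{\sqrt{2t^{2\tau+1}\log\log t}}=\sqrt{\sigma_{cr}^2(f)W}.$$

*In both cases the lower limit is the negative of the upper limit.*

The last sentence follows by replacing $f$ with $-f$.

### 1.2 Previous results and what is new

Laws of this kind were proved for Galton–Watson processes by Heyde [5] and Heyde–Leslie [6], and for finitely many types by Asmussen [1]. The Biggins and Nerman martingales are treated in [9, 10]. The central limit theorem in the present setting is due to Ren, Song and Zhang [11].

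The best previous results in this setting are Theorems 2.1, 2.3 and 2.5 of [7]. In their notation,
$$\alpha=-\lambda_1,\qquad \kappa=A^{(2)},\qquad \sigma^2=\sigma_{sm}^2+\sigma_{la}^2,\qquad Y_t(f)=e^{\lambda_1t/2}\big(\langle f,X_t\rangle-E_t(f_{la})\big).$$
Their first two theorems give (i) and (ii) for finite sums of generalized eigenfunctions. The third assumes in addition that $\hat\phi$ and $\sum_kk^4\mathbf p_k$ are bounded. It covers $f\in\mathcal D(L)$ such that:

* $f$ lies in the closed span of the generalized eigenfunctions;
* $|f|\le Cb_{4t_0}^{1/2}$ a.e. and $Lf\in L^4$;
* $T_sf-f=\int_0^sT_rLf\,dr$ at every point.

All these functions satisfy (1). Hence the Theorem contains all three results. It removes both additional assumptions on the process, as well as the span and domination conditions on $f$.

Hou and Yang [8] treat non-local branching and superprocesses, under a fourth-moment condition and for finite sums of bounded eigenfunctions. I know of no proof of the full results of [7] other than the original.

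The main contribution here is the proof. The original has three separate parts:

* a Berry–Esseen argument, followed by stopping times and an induction along Jordan chains;
* a martingale functional LIL, with a second induction, for the critical case;
* a different discretization, with third- and fourth-moment formulas, for general $f$.

We use Proposition 3 for all of them. Its maximal inequality can be summed and integrated over test functions, which handles both infinite-dimensional spectral tails and continuous time. Its coupling reduces the sharp constants to facts about independent Gaussian variables. No result of [7] or [8] is used.

Several ideas are borrowed. Truncating at the square root of the population size and summing Berry–Esseen errors is the classical method, used in [1, 6, 7, 9]. Finite time windows, and the use of Strassen's limit set and of recurrence in the critical case, appear in [7]. Cuny [2] uses maximal inequalities to extend an LIL from an approximating class, for stationary sequences. Conditional quantile coupling is a standard tool of strong approximation, and Gaussian approximation gives LILs for urn models in [13].

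### 1.3 Classical tools

Besides the second-moment formula and textbook semigroup and martingale theory, we use two results. Let $G$ denote a standard normal variable. Let $d$ be the $L^1$ Wasserstein distance between laws on $\mathbb R$; it is attained by the quantile coupling.

**The $L^1$ Berry–Esseen theorem** (Esseen; with constant 1 in [4]). If $\chi_1,\dots,\chi_k$ are independent and centred with total variance $v>0$, then $d(\sum\chi_i,\sqrt v\,G)\le v^{-1}\sum\mathbb E|\chi_i|^3$.

**Strassen's theorem** [12]. For a standard Brownian motion $B$, almost surely the functions $u\mapsto B(nu)/\sqrt{2n\log\log n}$ are relatively compact in $C[0,2]$. Their limit points are exactly the absolutely continuous $z$ with $z(0)=0$ and $\int_0^2z'(u)^2du\le1$.

## 2. First and second moments

Fix $x$ and write $\mathbb P=\mathbb P_x$. Fix an integer $t_*\ge2t_0$, and put
$$I=[t_*,t_*+1],\qquad \ell_n=\sqrt{2\log(n+2)}\ge1 .$$
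Constants $C<\infty$ and $c\in(0,\alpha/2)$ depend only on the model, on $x$, and on any subscripts.

### The semigroup

For a compact semigroup, after the generalized eigenspaces with real part $\ge\theta$ are removed, the operator norm is $O(e^{(\theta-c)t})$ for some $c>0$ [3, Section V.3]. In particular $\|T_t\|_{2\to2}\le Ce^{\alpha t}$.

By Jensen's inequality and (H1), $T_t$ is bounded on $L^4$, locally uniformly in $t$. Also $|T_{t_0}g|\le b_{t_0}^{1/2}\|g\|_2$, so $T_{t_0}$ maps $L^2$ boundedly into $L^4$. Hence, for $t\ge0$,
$$
\|S_tg_{sm}\|+\|S_{-t}g_{la}\|\le Ce^{-ct}\|g\|,\qquad \|S_t(g-\pi(g)\phi)\|\le Ce^{(\alpha/2-c)t}\|g\|. \tag{2}
$$

Let $\nu=\hat b_{t_0}^{1/2}\mu$. Its density lies in $L^2\cap L^4$. For $g\ge0$, Minkowski's inequality gives $\|T_{t_0}g\|_2\le\nu(g)$. Writing $T_t=T_{t_0}T_{t-2t_0}T_{t_0}$ and $\pi(g)=e^{-\alpha t_0}\pi(T_{t_0}g)$, we obtain
$$
e^{-\alpha t}T_tg(x)+\pi(g)\le C\nu(g)\le C\|g\|_2\qquad(g\ge0,\ t\ge t_*). \tag{3}
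$$

### Sums over a generation

A *functional of range $m$* is a real $\mathcal F_m$-measurable variable $\eta$, where $m$ is a positive integer. It is *centred* if $\mathbb E_y\eta=0$ for $\mu$-a.e. $y$. Exceptional starting points do not matter, since at a fixed positive time the particles a.s. avoid any given $\mu$-null set. Put
$$
[\![\eta]\!]=\big\|y\mapsto\mathbb E_y\eta^2\big\|_2^{1/2},\qquad \mathbb E_\pi=\int\pi(dy)\,\mathbb E_y,\qquad \Xi_t(\eta)=e^{-\alpha t/2}\sum_{i}\eta^{(i)} .
$$
Here $i$ runs over the particles alive at time $t$, and $\eta^{(i)}$ is $\eta$ evaluated on the process descending from $i$. Given $\mathcal F_t$, the summands are independent. Note that $[\![\cdot]\!]$ is a mixed $L^4(L^2)$ norm, and that $\Xi_t(Z_r(g))=Z_{t+r}(g)$.

For centred $\eta$ we have $\mathbb E_y\Xi_t(\eta)^2=e^{-\alpha t}T_t(\mathbb E_\cdot\eta^2)(y)$. Therefore
$$
\mathbb E_\pi\Xi_t(\eta)^2=\mathbb E_\pi\eta^2\quad(t\ge0),\qquad \mathbb E\,\Xi_t(\eta)^2\le C[\![\eta]\!]^2\quad(t\ge t_*). \tag{4}
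$$

The classical second-moment formula (see [11, (2.20)]) is
$$
\mathbb E_y\langle g,X_r\rangle^2=T_r(g^2)(y)+\int_0^rT_{r-u}\big(\kappa(T_ug)^2\big)(y)\,du\qquad(g\in\mathcal B).
$$
By Jensen's inequality the right side is at most $C_mT_r(g^2)(y)$ for $r\le m$. So
$$
[\![Z_r(g)]\!]\le C_m\|g\|\qquad(0\le r\le m). \tag{5}
$$
Integrating the formula against $\pi$ gives
$$
\mathbb E_\pi\big(Z_r(g)-Z_0(S_rg)\big)^2=\pi(g^2)-\pi\big((S_rg)^2\big)+\int_0^r\pi\big(\kappa(S_ug)^2\big)du. \tag{6}
$$

Define the one-step innovation
$$D_t(g)=Z_{t+1}(g)-Z_t(S_1g)=\Xi_t(D_0(g)).$$
The functional $D_0(g)$ is centred, and $[\![D_0(g)]\!]\le C\|g\|$. Telescoping gives
$$
Z_{s+n}(g)=Z_s(S_ng)+\sum_{k=0}^{n-1}D_{s+k}(S_{n-1-k}g) \tag{7}
$$
and, by the definition of $H$,
$$
Y_t(g)=-\sum_{j\ge0}D_{t+j}(S_{-j-1}g)\qquad\text{for large }g. \tag{8}
$$

**Lemma 1.** *For $g\in L^2$ and $t\ge t_*$,*
$$\mathbb E\big|e^{-\alpha t}\langle g,X_t\rangle-\pi(g)W\big|\le Ce^{-ct}\|g\|_2 .$$

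*Proof.* Call the left side $\Delta(g)$. For $g\in\mathcal B$, the variable inside the absolute value equals
$$e^{-\alpha t/2}\big[Z_t(g-\pi(g)\phi)+\pi(g)Y_t(\phi)\big].$$
Expand the first term by (7), with $t=s+n$ and $s\in I$, and the second by (8). Bounding each summand by (2)–(4) gives $\Delta(g)\le Ce^{-ct}\|g\|$.

Now let $\|g\|_2=1$ and $a\ge1$. Split $g=g'+g''$ with $g'=g1_{\{|g|\le a\}}$. Then $\|g'\|\le2\sqrt a$. By (3) and Hölder's inequality,
$$\Delta(g'')\le C\nu(|g''|)\le Ca^{-1/2}\nu(|g|^{3/2})\le Ca^{-1/2}.$$
Take $a=e^{ct}$ and halve $c$. ∎

## 3. The maximal inequality and the coupling

Put $\rho(z)=\min(|z|,|z|^3)$.

**Lemma 2.** *Let $\chi_1,\dots,\chi_k$ be independent, centred, and independent of $G$. Put $\Lambda=\sum\mathbb E\rho(\chi_i)$ and $v=\sum\operatorname{Var}(\chi_i1_{\{|\chi_i|\le1\}})$. If $w\ge0$ and $v+w>0$, then*
$$
d\Big(\sum\chi_i+\sqrt w\,G,\ \sqrt{v+w}\,G\Big)\le2\Lambda+\frac{8\Lambda}{v+w}.
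$$

*Proof.* Let $\chi_i'$ be $\chi_i1_{\{|\chi_i|\le1\}}$ minus its mean. Then $\sum\mathbb E|\chi_i-\chi_i'|\le2\Lambda$ and $\sum\mathbb E|\chi'_i|^3\le8\Lambda$. Apply the $L^1$ Berry–Esseen theorem to the $\chi_i'$ together with $J$ independent $N(0,w/J)$ variables, and let $J\to\infty$. ∎

**Proposition 3.** *Let $s\ge t_*$.*

*(a) For every centred functional $\eta$,*
$$\mathbb E\sup_{n\ge0}\frac{|\Xi_{s+n}(\eta)|}{\ell_n}\le C[\![\eta]\!].$$

*(b) Let $\eta_n$, $n\ge0$, be centred functionals of range $m$. Suppose that $|\eta_n|\le\zeta$ with $[\![\zeta]\!]<\infty$, and that $\inf_n\mathbb E_\pi\eta_n^2>0$. Then there are constants $\sigma_n\ge0$ with $\sigma_n^2-\mathbb E_\pi\eta_n^2\to0$ and, on an extension of the probability space, i.i.d. standard normal variables $G_n$ such that*
$$
\sum_n\big|\Xi_{s+mn}(\eta_n)-\sigma_n\sqrt W\,G_n\big|<\infty\qquad\text{a.s. on }\{W>0\}.
$$

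The $G_n$ need not be independent of $W$, and we never use such independence.

*Proof.* For (a), assume by homogeneity that $[\![\eta]\!]=1$, and take $\eta_n=\eta$, $\zeta=|\eta|$ and $s_n=s+n$. For (b), take $s_n=s+mn$.

Given $\mathcal F_{s_n}$, the variable $\Sigma_n=\Xi_{s_n}(\eta_n)$ is a sum as in Lemma 2. Call its parameters $\Lambda_n$ and $v_n$. We first estimate these.

For $z>0$, summing two geometric series gives
$$
\sum_ne^{\alpha s_n}\rho(e^{-\alpha s_n/2}z)=z^2\sum_n\min\Big(\frac{e^{\alpha s_n/2}}z,\frac z{e^{\alpha s_n/2}}\Big)\le Cz^2 .
$$
Hence, by (3),
$$
\sum_n\mathbb E\Lambda_n\le C\int\nu(dy)\,\mathbb E_y\sum_ne^{\alpha s_n}\rho(e^{-\alpha s_n/2}\zeta)\le C[\![\zeta]\!]^2. \tag{9}
$$

Next, $v_n=e^{-\alpha s_n}\langle g_n,X_{s_n}\rangle$, where
$$g_n(y)=\operatorname{Var}_y\big(\eta_n1_{\{|\eta_n|\le e^{\alpha s_n/2}\}}\big)\le\mathbb E_y\zeta^2 .$$
Put $\sigma_n^2=\pi(g_n)\le C[\![\zeta]\!]^2$. Lemma 1 gives
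$$
\mathbb E|v_n-\sigma_n^2W|\le Ce^{-cn}[\![\zeta]\!]^2. \tag{10}
$$
Since $\eta_n$ is centred, we also have
$$0\le\mathbb E_\pi\eta_n^2-\sigma_n^2\le2\,\mathbb E_\pi\big[\zeta^2;\zeta>e^{\alpha s_n/2}\big]\to0 .$$

*(a)* Put $a_n=2\ell_n\sqrt{1+v_n}$. The function $z\mapsto(|z|-a_n)_+$ is convex and 1-Lipschitz. By Jensen's inequality, adding an independent $G$ to $\Sigma_n$ can only increase the conditional mean of this function. So Lemma 2 with $w=1$ gives
$$
\mathbb E\big[(|\Sigma_n|-a_n)_+\mid\mathcal F_{s_n}\big]\le10\Lambda_n+\sqrt{1+v_n}\;\mathbb E(|G|-2\ell_n)_+\le10\Lambda_n+\frac{1+v_n}{(n+2)^4}.
$$
Moreover,
$$
\sup_n\frac{|\Sigma_n|}{\ell_n}\le2\sup_n(1+v_n)+\sum_n(|\Sigma_n|-a_n)_+ .
$$
By (10), $\mathbb E\sup_nv_n\le C$. Together with (9), this proves (a).

*(b)* Let $U_n$ be i.i.d. uniform on $(0,1)$ and independent of the process. Put $\mathcal G_n=\mathcal F_{s_n}\vee\sigma(U_k:k<n)$. Let $\Psi_n$ be the conditional distribution function of $\Sigma_n$ given $\mathcal F_{s_n}$, and let $\Phi$ be that of $G$. Define
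$$
G_n=\Phi^{-1}\big((1-U_n)\Psi_n(\Sigma_n-)+U_n\Psi_n(\Sigma_n)\big).
$$
Given $\mathcal G_n$, the variable $G_n$ is standard normal and $(\Sigma_n,\sqrt{v_n}G_n)$ is a quantile coupling. Since $\eta_n$ has range $m$, $G_n$ is $\mathcal G_{n+1}$-measurable. So the $G_n$ are i.i.d.

Lemma 2 with $w=0$ and (9) give
$$
\sum_n\mathbb E\big[\min(v_n,1)\,|\Sigma_n-\sqrt{v_n}G_n|\big]\le10\sum_n\mathbb E\Lambda_n<\infty .
$$
By (10), $\liminf v_n>0$ a.s. on $\{W>0\}$. Thus $\sum|\Sigma_n-\sqrt{v_n}G_n|<\infty$ a.s. on that event. Finally, by Cauchy–Schwarz,
$$\mathbb E\big|(\sqrt{v_n}-\sigma_n\sqrt W)G_n\big|\le\big(\mathbb E|v_n-\sigma_n^2W|\big)^{1/2},$$
which is summable by (10). ∎

From now on, pathwise asymptotic statements are meant a.s. on $\{W>0\}$.

**Corollary 4.** *Let $s\ge t_*$, and let $\eta$ be a centred functional with $[\![\eta]\!]<\infty$. Then*
$$
\limsup_n\frac{\pm\Xi_{s+n}(\eta)}{\ell_n}=\sqrt{W\,\mathbb E_\pi\eta^2} \tag{11}
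$$
*and*
$$
\limsup_n\ \sup_{t\in\mathbb Q,\ t\ge n}\frac{\big|\mathbb E[\Xi_{s+n}(\eta)\mid\mathcal F_t]\big|}{\ell_n}\le\sqrt{W\,\mathbb E_\pi\eta^2}. \tag{12}
$$

*Proof.* If $\mathbb E_\pi\eta^2=0$, all these variables vanish a.s. Otherwise let $\eta$ have range $m$, and apply Proposition 3(b) to each residue class of $n$ modulo $m$. Since $\limsup\pm G_n/\ell_n=1$ and $\ell_{mn}/\ell_n\to1$, we get (11).

By Proposition 3(a), $K_j=\sup_{n\ge j}|\Xi_{s+n}(\eta)|/\ell_n$ is integrable. By martingale convergence, the left side of (12) is at most $\lim_{t\to\infty,\,t\in\mathbb Q}\mathbb E[K_j\mid\mathcal F_t]=K_j$. Let $j\to\infty$ and use (11). ∎

## 4. Proof of part (i)

Let $f$ satisfy (1), with $f_{cr}=0$.

**Step 1: a uniform bound.** Put $Y_s^*(g)=\sup_{n\ge0}|Y_{s+n}(g)|/\ell_n$. We claim that
$$
\mathbb E\,Y_s^*(g)\le C\|g\|\qquad(s\in I,\ g\in\mathcal B,\ g_{cr}=0). \tag{13}
$$
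Write $D^*(g)=\sup_k|D_{s+k}(g)|/\ell_k$. Proposition 3(a) gives $\mathbb ED^*(g)\le C\|g\|$. By (7), (8) and $\ell_{n+j}\le2\ell_n\ell_j$,
$$
Y_s^*(g)\le\sum_{j\ge0}\Big(|Z_s(S_jg_{sm})|+D^*(S_jg_{sm})+2\ell_jD^*(S_{-j-1}g_{la})\Big).
$$
Taking expectations and using (2) and (3) proves (13).

**Step 2: lattice times.** For an integer $r\ge1$, define the centred functional
$$
\eta_r=\big[Z_r(f_{sm})-Z_0(S_rf_{sm})\big]-\big[Z_{2r}(S_{-r}f_{la})-Z_r(f_{la})\big].
$$
It has finite norm by (5). The two brackets are orthogonal martingale increments, and the second equals $\Xi_r\big(Z_r(S_{-r}f_{la})-Z_0(f_{la})\big)$. So (4), (6) and (2) give $\mathbb E_\pi\eta_r^2\to\sigma^2(f)$ as $r\to\infty$.

Directly from the definitions,
$$
Y_{t+r}(f)=\Xi_t(\eta_r)+Y_t(S_rf_{sm})+Y_{t+2r}(S_{-r}f_{la}).
$$
For each $s\in I$, (11) therefore yields
$$
\Big|\limsup_n\frac{Y_{s+n}(f)}{\ell_n}-\sqrt{W\,\mathbb E_\pi\eta_r^2}\Big|\le Y_s^*(S_rf_{sm})+Y_s^*(S_{-r}f_{la}).
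$$
By (13) and (2), the right side has mean $O(e^{-cr})$, so it tends to $0$ a.s. Thus, for each $s\in I$,
$$
\limsup_n\frac{Y_{s+n}(f)}{\ell_n}=\sqrt{\sigma^2(f)W}. \tag{14}
$$

**Step 3: the Dynkin martingale.** Put $h=Lf-\frac\alpha2f$. Then $h\in\mathcal B$ and $h_{cr}=0$. Define
$$
M_{u,t}=Z_t(f)-Z_u(f)-\int_u^tZ_r(h)\,dr .
$$
The functional $M_{0,\delta}$ has finite norm, by (5) and Minkowski's inequality. It is centred because $S_\delta f-f=\int_0^\delta S_rh\,dr$ a.e. Since $M_{u,u+\delta}=\Xi_u(M_{0,\delta})$, the process $(M_{u,t})_{t\ge u}$ is a $\mathbb P$-martingale for each $u\ge t_*$. Orthogonality of increments and (4) give
$$
\mathbb E_\pi M_{0,\delta}^2=\delta\,\mathbb E_\pi M_{0,1}^2\qquad(1/\delta\in\mathbb N). \tag{15}
$$
Since $\frac d{dt}H(S_tf_{la})=H(S_th_{la})$, we also have
$$
Y_t(f)-Y_u(f)=M_{u,t}+\int_u^tY_r(h)\,dr. \tag{16}
$$

We need $Z_t(f)$, and hence $M_{u,t}$, to be a.s. right-continuous in $t\ge t_*$. This is clear for continuous $f$. For general $f$ we approximate by $T_\varepsilon f$. This function is continuous, because continuity of $q_\varepsilon$ and $b_\varepsilon$ makes $y\mapsto q_\varepsilon(y,\cdot)$ continuous into $L^2$.

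Choose $\varepsilon_k\downarrow0$ so fast that $g_k=T_{\varepsilon_{k+1}}f-T_{\varepsilon_k}f$ satisfies $\|g_k\|_2+\|Lg_k\|_2\le4^{-k}$. The martingale above, formed with $g_k$ in place of $f$, is right-continuous. Doob's weak $L^1$ inequality and (3) give, for each $N$,
$$\mathbb P\Big(\sup_{t_*\le t\le N}|Z_t(g_k)|>2^{-k}\Big)\le C_N2^{-k}.$$
So a.s. the processes $Z_t(T_{\varepsilon_k}f)$ converge locally uniformly on $[t_*,\infty)$. By (1) their limit is $Z_t(f)$, which is therefore right-continuous.

**Step 4: all times.** Let $1/\delta\in\mathbb N$, and let $s$ range over the finite grid $\{t_*+j\delta:0\le j<1/\delta\}$. For $u=s+n$ and $u\le t<u+\delta$, (16) gives
$$
|Y_t(f)-Y_u(f)|\le|M_{u,t}|+\ell_n\int_s^{s+\delta}Y_r^*(h)\,dr .
$$
Here $M_{u,t}=\mathbb E[\Xi_u(M_{0,\delta})\mid\mathcal F_t]$, and by right-continuity it suffices to bound it at rational $t$. Combining (12), (14) and (15), we get
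$$
\Big|\limsup_{t\to\infty}\frac{Y_t(f)}{\sqrt{2\log t}}-\sqrt{\sigma^2(f)W}\Big|\le\sqrt{\delta\,W\,\mathbb E_\pi M_{0,1}^2}+\max_s\int_s^{s+\delta}Y_r^*(h)\,dr .
$$
By (13) and Fubini's theorem, $r\mapsto Y_r^*(h)$ is a.s. integrable on $I$. So the right side tends to $0$ as $\delta\to0$. This proves (i). ∎

## 5. Proof of part (ii)

By (i), $Y_t(f-f_{cr})=O(\sqrt{\log t})$. We may therefore assume that $f$ lies in the finite-dimensional critical space $V$, so that $Y_t(f)=Z_t(f)$. Constants in $O(\cdot)$ may now be random.

Let $V_0\subset V$ consist of the real sums $g=\sum_\omega g_\omega$ with $Lg_\omega=(\frac\alpha2+i\omega)g_\omega$. On $V_0$ the group $S_tg=\sum e^{i\omega t}g_\omega$ is bounded, and it preserves the quadratic form
$$
Q(g)=\sum_\omega\pi(\kappa|g_\omega|^2)=\lim_{n\to\infty}\frac1n\int_0^n\pi\big(\kappa(S_{-u}g)^2\big)du .
$$
By the Jordan form, $F=\sum F_\omega$ belongs to $V_0$, and
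$$S_uf=u^\tau S_uF+O\big((1+u)^{\tau-1}\big)\qquad(u\ge0),$$
with no error term if $\tau=0$.

**Step 1: reduction to a weighted sum.** Applying (11) to a basis shows that the linear form $D_k$ on $V$ has norm $O(\ell_k)$. For $g\in V$ and $n\le t<n+1$,
$$Z_t(S_{n+1-t}g)-Z_n(S_1g)=\mathbb E[D_n(g)\mid\mathcal F_t].$$
The left side is right-continuous in $t$ and linear in $g$. By (12) it is $O(\ell_n)$, uniformly in $t$ and in bounded $g$. Take $g=S_{t-n-1}f$ and use (7):
$$
\begin{aligned}
Z_t(f)&=S_tf(x)+\sum_{k<n}D_k(S_{t-1-k}f)+O(\ell_n)\\
&=\sum_{k<n}(n-k)^\tau D_k(S_{t-1-k}F)+O(n^\tau\ell_n).
\end{aligned}
$$
For $n\ge3$, define random linear forms on $V_0$ by
$$
\Gamma_n(g)=\frac1{\sqrt{2n\log\log n}}\sum_{k<n}\Big(1-\frac kn\Big)^\tau D_k(S_{-k-1}g).
$$
It remains to prove that
$$
\limsup_{t\to\infty}\Gamma_{\lfloor t\rfloor}(S_tF)=\gamma(F),\qquad\text{where }\ \gamma(g)=\sqrt{\frac{W\,Q(g)}{2\tau+1}}. \tag{17}
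$$

**Step 2: a fixed direction.** We show that $\limsup_n\Gamma_n(g)=\gamma(g)$ for each nonzero $g\in V_0$.

First, the quadratic form $g\mapsto\mathbb E_\pi D_0(g)^2$ is positive definite on $V$. Indeed, a particle started at $y$ is in $dz$ at time 1 without having branched with probability at least $e^{-\|\beta\|_\infty}p_1(y,z)\mu(dz)$. If the form vanishes at $g$, then $g(z)=T_1g(y)$ for a.e. $(y,z)$, so $T_1g=g$. All eigenvalues of $T_1$ on $V$ have modulus $e^{\alpha/2}>1$, so $g=0$.

Now fix $g\in V_0\setminus\{0\}$. Its orbit under $S_t$ is bounded and bounded away from $0$. Hence Proposition 3(b) applies to $\eta_k=D_0(S_{-k-1}g)$ at the times $k\ge t_*$. As envelope we take a multiple of $\sum_i|D_0(e_i)|$, where $(e_i)$ is a basis of $V_0$. Setting $\sigma_k=0$ for $k<t_*$, we obtain
$$
\sum_k\big|D_k(S_{-k-1}g)-\sigma_k\sqrt W\,G_k\big|<\infty. \tag{18}
$$
When (6) is summed over $k$, the boundary terms telescope. Thus
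$$
\sum_{k<n}\sigma_k^2=\int_0^n\pi\big(\kappa(S_{-u}g)^2\big)du+o(n)=nQ(g)+o(n).
$$
In particular $Q(g)>0$. The sequence $(\sum_{k<j}\sigma_kG_k)_j$ has the law of $(\sqrt{Q(g)}\,B(\theta_j))_j$, with deterministic $\theta_j\sim j$.

Let $\lambda$ be the probability measure on $[0,1]$ with $\lambda((u,1])=(1-u)^\tau$ for $0\le u<1$. (For $\tau=0$ it is the point mass at 1.) Then
$$
\sum_{k<n}\Big(1-\frac kn\Big)^\tau\sigma_kG_k=\int\sum_{k<\lceil nu\rceil}\sigma_kG_k\ \lambda(du).
$$
Since $\theta_{\lceil nu\rceil}/n\to u$ uniformly on $[0,1]$, Strassen's theorem shows that this expression, divided by $\sqrt{2n\log\log n}$, has upper limit
$$
\sqrt{Q(g)}\,\sup_z\int z\,d\lambda=\sqrt{Q(g)}\,\sup_z\int_0^1(1-u)^\tau z'(u)\,du=\sqrt{\frac{Q(g)}{2\tau+1}} .
$$
Here $z$ ranges over Strassen's limit set, and the last equality is Cauchy–Schwarz. By (18), $\limsup_n\Gamma_n(g)=\gamma(g)$.

**Step 3: the rotation.** Applying Step 2 to $\pm e_i$ shows that $K=\sup_n\|\Gamma_n\|<\infty$. Applying it to a countable dense set then gives $\limsup_n\Gamma_n(g)=\gamma(g)$ simultaneously for all $g\in V_0$.

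Any sequence $t_i\to\infty$ has a subsequence along which $S_{t_i}F$ converges to some $g$, and $Q(g)=Q(F)$. Along this subsequence, $\Gamma_{\lfloor t_i\rfloor}(S_{t_i}F)=\Gamma_{\lfloor t_i\rfloor}(g)+o(1)$. This proves "$\le$" in (17).

For the converse, note that $\|\Gamma_{n+1}-\Gamma_n\|\to0$. Indeed, each weight $(1-k/n)^\tau$ changes by at most $\tau/n$, so the unnormalized sum changes by $O(\ell_n)$. Also $K<\infty$, and the ratio of successive normalizations tends to 1.

Choose integers $n_i\to\infty$ such that $\Gamma_{n_i}(F)\to\gamma(F)$ and $S_{n_i}$ converges on $V_0$ to an operator $R$. Fix $j$. As $i\to\infty$,
$$\|\Gamma_{n_i-n_j}-\Gamma_{n_i}\|\to0\qquad\text{and}\qquad S_{n_i-n_j}F\to RS_{-n_j}F .$$
Hence
$$
\limsup_n\Gamma_n(S_nF)\ge\gamma(F)-K\,\|RS_{-n_j}F-F\| .
$$
Finally, $RS_{-n_j}F-F=(R-S_{n_j})S_{-n_j}F\to0$ as $j\to\infty$. This proves (17) and completes the proof of the Theorem. ∎
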